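\documentclass[twocolumn,prl,reprint,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm,braket}
\newcommand{\kap}{\bm{\kappa}}
\newcommand{\dt}{\tilde{\delta}}
\newcommand{\BJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact minimal coupling to density-dependent gauge fields from interband interference in a shaken two-dimensional lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a spinless Bose-Einstein condensate in a shaken two-dimensional lattice can be minimally coupled to a density-dependent vector potential with any smooth spatial profile. Existing condensate experiments engineer the current-density interaction, which is the part of $(\mathbf{p}-\mathbf{A})^2$ linear in $\mathbf{A}$. Here, shaking and interaction modulation drive the same transition between two even-parity bands, and their interference generates the whole square. A second modulation tone cancels the residual three-body energy exactly. Starting from the driven lattice Gross-Pitaevskii equation at fixed drive frequency, we prove that the gauged equation governs the long-wavelength dynamics. The error vanishes linearly with the ratio of lattice spacing to cloud size, and there is no parametric runaway. The resulting uniform gas is stable at any ratio of $|\mathbf{A}|/m_*$ to the sound velocity.
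\end{abstract}

\maketitle

Synthetic gauge fields let neutral atoms behave as charged particles \cite{Dalibard2011,Goldman2014}, and periodic driving is a versatile way to produce them \cite{Eckardt2017}. When the field depends on the density, the atoms also act back on it. The basic model of this feedback is a condensate $\phi$, with density $\rho=|\phi|^2$ and energy
\begin{equation}\label{Target}
E=\int d^2R\left[\frac{|(\mathbf{p}-\mathbf{A})\phi|^2}{2m_*}+\frac{g_*}{2}\rho^2\right],\quad \mathbf{A}=\kap\rho .
\end{equation}
This model describes chiral solitons in one dimension \cite{Aglietti1996,Edmonds2013}, and density-dependent rotation and non-Galilean hydrodynamics in two \cite{Butera2016,Buggy2020}.

The first such field in a condensate was observed by Clark \textit{et al.} \cite{Clark2018}, who modulated the scattering length in step with the shaking of a square lattice. They identified $\mathbf{A}$ by matching the first-order interaction energy to the cross term $-\mathbf{p}\cdot\mathbf{A}/m$. The method was later used to drive domain walls \cite{Yao2022}. Raman dressing produces the same cross term in one dimension \cite{Edmonds2013,Frolian2022,Chisholm2022}, and its recent lattice version reproduces a Peierls phase to first order \cite{Cabedo2026}.

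Complete occupation-dependent Peierls phases have been proposed or realized with a few particles per site \cite{Keilmann2011,Greschner2015,Gorg2019,Kwan2024,Lyngfelt2026}. The two-sublattice proposal of Greschner \textit{et al.} \cite{Greschner2014} allows large filling. It uses pulsed Raman tunneling in a spin-dependent lattice, and the magnitude of its tunneling depends on density at the same order as the diamagnetic term $\rho A^2/2m_*$. To our knowledge, no scheme has been shown to yield Eq.~(\ref{Target}) in two dimensions with a controlled error.

The diamagnetic term is essential at strong field. Without it, a uniform gas becomes unstable once $|\mathbf{A}|$ exceeds $m_*c_0/\sqrt{3}$, where $c_0=\sqrt{g_*\rho/m_*}$ is the ordinary sound velocity \cite{supplement}. Being a three-body energy of second order in the interaction, it lies outside a first-order calculation. A strong field also calls for a strong modulation, which can amplify atom pairs parametrically \cite{Clark2017}. This effect was noted in Ref.~\cite{Clark2018} as a limit on the field strength.

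In this paper, we obtain the whole of Eq.~(\ref{Target}) from the two controls of Ref.~\cite{Clark2018}, shaking and interaction modulation, and prove an error bound for the dynamics. We proceed in two stages. In the first, we generate the first-order operator $\mathbf{p}-\mathbf{A}$ as an interband coupling, so that its square appears as an energy shift. In the second, we remove the small three-body energy left by the off-resonant couplings.

We consider a square lattice with an energy offset $\Delta$ between its two checkerboard sublattices \cite{DiLiberto2014}. The lattice is shaken circularly at frequency $\omega=\Delta+\delta$, with dimensionless amplitude $K$. Setting $\hbar$ and the site spacing to one, the co-moving Gross-Pitaevskii equation is
\begin{equation}\label{GP}
i\partial_t\psi_{\mathbf r}=-J\sum_{\mathbf l}e^{-i\mathbf l\cdot\bm\alpha(t)}\psi_{\mathbf r+\mathbf l}
+\left[\Delta_{\mathbf r}+U_{\mathbf r}(t)|\psi_{\mathbf r}|^2\right]\psi_{\mathbf r}.
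\end{equation}
Here $\mathbf l$ runs over the four neighbors, $\Delta_{\mathbf r}$ is $0$ on even sites and $\Delta$ on odd sites, and $\bm\alpha=K\mathbf e_{\omega t}$ with $\mathbf e_\theta=(\cos\theta,\sin\theta)$.

The cloud varies over $1/\epsilon$ sites, so we use the slow variables $\mathbf R=\epsilon\mathbf r$ and $\tau=\epsilon^2t$, with $\mathbf p=-i\nabla_{\mathbf R}$. The interaction strength is
\begin{equation}\label{Drive}
\begin{split}
U_{\mathbf r}(t)&=\epsilon W(\mathbf R,t)+\epsilon^2g(\mathbf R),\\
W&=-\omega\,\mathbf f(\mathbf R)\cdot\left(\mathbf e_{\omega t}+\beta\,\mathbf e_{\omega t/3}\right).
\end{split}
\end{equation}
The real functions $\mathbf f$ and $g$ are arbitrary, provided they are bounded together with all their derivatives. For $\beta=0$ and uniform $\mathbf f$, the modulation is $-U_1\cos(\omega t-\theta_g)$ with $U_1\mathbf e_{\theta_g}=\epsilon\omega\mathbf f$.

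We first explain the mechanism for $\beta=0$. The condensate occupies the lower zero-momentum Floquet state $u(t)$, with quasienergy $E_0$. The drive is detuned from the upper state by $\dt=\delta+2E_0$. Both states are even under inversion. Shaking therefore couples them only through a term linear in momentum, whereas the modulated interaction couples them already at rest. The total resonant amplitude is proportional to
\begin{equation}\label{Amp}
x_1(p_x+ip_y)\phi+y_1(f_x+if_y)\rho\phi .
\end{equation}
At high frequency $x_1\simeq2J\BJ_1(K)$ and $y_1\simeq-2J\BJ_0(K)$, where $\BJ_n$ is a Bessel function. For the opposite-parity bands of Ref.~\cite{Clark2018} these selection rules are reversed, and the coupling does not have the form of a covariant derivative.

The energy shift is the squared modulus of Eq.~(\ref{Amp}), divided by $\dt$. As for the Pauli Hamiltonian \cite{JackiwPi1990}, this square equals the minimally coupled kinetic energy plus a term proportional to $\rho\,\nabla\times\mathbf A$. For $\mathbf A=\kap\rho$, the extra term integrates to a contact interaction, which vanishes for uniform $\kap$. Close to resonance we thus find $1/2m_*\simeq x_1^2/\dt$ and, in laboratory units with site spacing $d$,
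\begin{equation}\label{Field}
\mathbf A\simeq\frac{\hbar}{d}\,\frac{\BJ_0(K)}{\BJ_1(K)}\,\frac{U_1\rho}{\hbar\omega}\,\mathbf e_{\theta_g},
\end{equation}
where $\rho$ counts atoms per unit cell. A uniform gas with momentum $\mathbf A$ is a dark state, in which the two excitation paths cancel. The field is set by the \textit{ratio} of the two drives, so it grows as the shaking is weakened.

Including all off-resonant couplings gives the energy
\begin{equation}\label{Full}
E_\lambda=E+\int d^2R\,\lambda\rho^3 .
\end{equation}
The supplement gives $m_*$, $\kap$, $g_*$ and $\lambda$ exactly, in terms of the two zero-momentum Floquet states \cite{supplement}. For $\beta=0$ and $\dt>0$, up to relative corrections of order $K^2+(J+|\delta|)/\omega$,
\begin{equation}\label{Crossover}
\kap=\frac{2K\,\mathbf f}{K^2+8\dt/\omega},\qquad
\frac{\lambda}{\kappa^2/2m_*}=\frac{8\dt}{\omega K^2}.
\end{equation}
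Far from resonance the field is proportional to $K$, as in Ref.~\cite{Clark2018}, and the unwanted three-body energy outweighs the diamagnetic term. For $8\dt\ll\omega K^2$ it is a small repulsive correction.

In the second stage, we cancel this correction with the tone at $\omega/3$. The added tone leaves $m_*$, $\kap$ and $g_*$ unchanged, and lowers $\lambda$ in proportion to $\beta^2$. Whenever $K>0$ and $(J+|\delta|)/\omega$ are below fixed small constants and $\dt>0$, there is a value
\begin{equation}\label{Beta}
\beta^2\simeq\frac{32}{9\,(K^2+8\dt/\omega)}
\end{equation}
at which $\lambda$ vanishes \textit{exactly}, at every position. The functions $\mathbf f$ and $g$ can then be chosen to give Eq.~(\ref{Target}) with any prescribed smooth, bounded $\kap(\mathbf R)$ and $g_*(\mathbf R)$.

We now state the error bound. Let $\Omega$ be the fundamental drive frequency, equal to $\omega$ for $\beta=0$ and to $\omega/3$ otherwise. Fix all drive parameters, subject to
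\begin{equation}\label{Gap}
\Omega>2|\delta|+16J,\qquad \dt\neq0 .
\end{equation}
Let $\phi$ solve $i\partial_\tau\phi=\delta E_\lambda/\delta\bar\phi$ for $0\le\tau\le\tau_0$, with square-integrable derivatives of all orders. Start the lattice gas in the corresponding dressed state, constructed in the supplement. Then there is a constant $\Lambda$ such that, for all sufficiently small $\epsilon$,
\begin{equation}\label{Bound}
\left|\psi_{\mathbf r}(t)-e^{-iE_0t}\,u_{\mathbf r}(t)\,\phi(\epsilon\mathbf r,\epsilon^2t)\right|\le\Lambda\epsilon
\end{equation}
at every site and for all $0\le t\le\tau_0/\epsilon^2$. Here $u_{\mathbf r}$ is the component of $u$ on the sublattice of $\mathbf r$.

The bound does not require $\kap$ to be small. The field may be comparable to the momenta in the cloud and far larger than $m_*c_0$, although all three remain small compared to the Brillouin zone.

Parametric amplification is the main obstacle to Eq.~(\ref{Bound}). The modulation has size $\epsilon$ and acts for a time $1/\epsilon^2$, so a resonant pair of modes could grow by a factor of order $e^{1/\epsilon}$. A symmetry of the drive prevents this. At order $\epsilon$, a pair created within one band must exchange an odd number of drive quanta, which Eq.~(\ref{Gap}) forbids. A pair with one atom in each band is detuned by $\dt$ at \textit{every} momentum. Small perturbations of any wavelength therefore grow by at most a factor independent of $\epsilon$.

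The effect of the full coupling is visible in the sound of the uniform gas, whose chiral character is known from earlier studies of this model \cite{Edmonds2015,Buggy2020}. With $\mathbf V=\mathbf A/m_*$ and $m_*c^2=g_*\rho+6\lambda\rho^2$, the excitation energies are
\begin{equation}\label{Sound}
\varepsilon_{\mathbf q}=-\mathbf V\cdot\mathbf q+\sqrt{(c^2+V^2)q^2+(q^2/2m_*)^2}.
\end{equation}
For $g_*\ge0$ and $\lambda\ge0$ they are positive at any $V$. Both stages of the scheme thus pass the threshold $V=c_0/\sqrt3$ of the first-order theory. The two sound velocities along the field, $\sqrt{c^2+V^2}\pm V$, can have an arbitrarily large ratio.

A nonuniform modulation also produces magnetic flux in the bulk. The field is $B=\rho\,\nabla\times\kap+\nabla\rho\times\kap$, and uniform modulation gives only the second term. If $\mathbf f\propto\hat{\mathbf z}\times\mathbf R$ across the cloud, each tone is a rotating gradient of the scattering length. The interior then carries a flux proportional to the local density, as assumed in studies of density-dependent rotation \cite{Butera2016}. The total flux through a finite cloud is zero, so this is not Chern-Simons flux attachment.

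These results are theorems about the mean-field, two-band model of Eq.~(\ref{GP}). Higher bands and motion out of the plane must be frozen out, since they would open further pair resonances. We do not bound quantum fluctuations or heating at times beyond $\tau_0/\epsilon^2$. The constant $\Lambda$ depends on the drive and on the solution, and is not uniform as $\dt\to0$. We report no experiment or simulation.

In summary, interference between shaking and interaction modulation promotes the first-order gauge coupling of a driven condensate to exact minimal coupling, with a programmable profile and a proven error bound. The same factorization appears at the operator level in the Bose-Hubbard model \cite{supplement}, which suggests a route to strong density-dependent fields beyond mean-field theory.

\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Supplementary Material}

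We begin by recording the symmetries of the drive. We then derive the envelope equation and its coefficients, and show that the residual three-body term can be set to zero. Next we prove the error bound and obtain the sound spectrum. The last section rederives Eq.~(\ref{Field}) from the quantum Hamiltonian, as an independent check. Equation~(\ref{Gap}) is assumed throughout.

\section{Drive Details}

It is convenient to place a two-component field $\Psi=(a,b)^T$ on every site. It obeys
\begin{equation}\label{S:model}
i\partial_t\Psi=h\Psi+U_{\mathbf r}(t)\,\cN(\Psi),
\end{equation}
where $\cN(\Psi)=(|a|^2a,|b|^2b)^T$ and $h$ acts in momentum space as
\begin{equation}
h(t,\mathbf q)=-2J\sigma_x\sum_{\mu=x,y}\cos(q_\mu-\alpha_\mu)+\Delta\,\mathrm{diag}(0,1).
\end{equation}
This system consists of two decoupled copies of Eq.~(\ref{GP}). The physical copy has $a$ on even sites and $b$ on odd sites. The $\ell^2$ norm is conserved, so solutions exist for all time.

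The matrix $h$ is real and symmetric, and its tunneling part has norm at most $4J$. With $T=2\pi/\Omega$, the drive satisfies
\begin{equation}\label{S:sym}
h(t+\tfrac T2,\mathbf q)=h(t,-\mathbf q),\quad W(t+\tfrac T2)=-W(t).
\end{equation}
We call a function even or odd according to its sign under $t\to t+T/2$. The matrix $h_0(t)=h(t,0)$ has the shorter period $\pi/2\omega$ and obeys $h_0(-t)=h_0(t)$.

\section{Minimal Coupling from Floquet Theory}

\paragraph{Floquet states at zero momentum.\textendash{}}

Consider $h_0-i\partial_t$ on functions of period $\pi/2\omega$. It differs by at most $4J$ in norm from an operator with simple spectrum $\{0,\Delta\}+4\omega\mathbb Z$. Equation~(\ref{Gap}) implies $8J<\Delta<2\omega$, so there is exactly one eigenvalue $E_0$ with $|E_0|\le4J$, and it is simple.

We normalize its eigenfunction $u=(u_1,u_2)^T$ to $|u(t)|=1$, and choose the phase so that $u(-t)=\bar u(t)$. The second Floquet state is $v=(-\bar u_2,\bar u_1)^T$, with quasienergy $\Delta-E_0$.

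On $T$-periodic functions, let $\braket{\cdot|\cdot}$ be the time-averaged scalar product, and define the self-adjoint operator $\cL=i\partial_t+E_0-h_0$. It has the orthonormal eigenbasis
\begin{equation}
u^{(m)}=u\,e^{-im\omega t},\quad v^{(m)}=v\,e^{-im\omega t},\quad m\omega\in\Omega\mathbb Z,
\end{equation}
with eigenvalues $m\omega$ and $d_m=\dt+(m-1)\omega$, respectively. Since $0<|\dt|\le|\delta|+8J<\Omega/2$, no $d_m$ vanishes. The kernel of $\cL$ is therefore spanned by the even function $u$, and $\cL^{-1}$ is bounded on its orthogonal complement.

\paragraph{Envelope equation.\textendash{}}

We write
\begin{equation}
\Psi=e^{-iE_0t}\sum_j\epsilon^j\Phi_j(t,\mathbf R,\tau),
\end{equation}
with each $\Phi_j$ periodic in $t$. We also expand $h(t,\epsilon\mathbf p)=\sum_j\epsilon^jh_j$, where
\begin{equation}
h_1=-2J\sigma_x\sum_\mu\sin\alpha_\mu\,p_\mu,\quad
h_2=J\sigma_x\sum_\mu\cos\alpha_\mu\,p_\mu^2 .
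\end{equation}
Let $\cN_j$ be the coefficient of $\epsilon^j$ in $\cN(\sum_l\epsilon^l\Phi_l)$. At order $\epsilon^j$, Eq.~(\ref{S:model}) reads
\begin{equation}\label{S:hier}
\cL\Phi_j+i\partial_\tau\Phi_{j-2}=\sum_{l\ge1}h_l\Phi_{j-l}+W\cN_{j-1}+g\cN_{j-2}.
\end{equation}
By Eq.~(\ref{S:sym}) and induction, we may take $\Phi_j$ to have parity $(-1)^j$. Odd orders are then automatically solvable. Each even order has one solvability condition, its projection on $u$.

The first two orders give $\Phi_0=\phi u$ and $\Phi_1=\cL^{-1}S$, with
\begin{equation}
S=h_1\phi u+W\rho\phi\,\cN(u).
\end{equation}
The condition at $j=2$ is
\begin{equation}\label{S:solv}
i\partial_\tau\phi=\braket{u|h_2\phi u+h_1\Phi_1+W\cN_1+g\rho\phi\,\cN(u)}.
\end{equation}
Its right side is $\delta E_\lambda/\delta\bar\phi$ for the functional
\begin{equation}\label{S:func}
E_\lambda=\int d^2R\left[M_0|\nabla\phi|^2+\frac{\eta g}{2}\rho^2+\braket{S|\cL^{-1}S}\right].
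\end{equation}
Here $\eta=\braket{u|\cN(u)}\ge1/2$ and $M_0=J\braket{u|\cos\alpha_x\,\sigma_xu}$. A time shift by $\pi/2\omega$ shows that $\alpha_y$ gives the same $M_0$.

To verify Eq.~(\ref{S:func}), note that its last term has variation $2\,\mathrm{Re}\int\braket{\delta S|\Phi_1}$. The operator $h_1$ is self-adjoint. The derivative of $\cN$ is a Hessian, and hence symmetric for the real scalar product. Moving both onto $\Phi_1$ gives the middle two terms of Eq.~(\ref{S:solv}).

\paragraph{Coefficients.\textendash{}}

Define
\begin{align}
x_m&=2J\braket{v^{(m)}|\sin\alpha_x\,\sigma_xu},\nonumber\\
y_m&=\omega\braket{v^{(m)}|\left[\cos\omega t+\beta\cos(\omega t/3)\right]\cN(u)},
\end{align}
and define $x_m'$, $y_m'$ in the same way with $u^{(m)}$ in place of $v^{(m)}$. All these numbers are real, because every function involved is invariant under $t\to-t$ combined with complex conjugation.

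Since $u$ and $v$ contain only harmonics of $4\omega$, the coefficients vanish unless $m\equiv\pm1$ or $m\equiv\pm1/3$ modulo $4$. Let $s_m=\pm1$ be the sign in this congruence. The $y$-components of both drives have the same harmonics as the $x$-components, multiplied by $is_m$. With $p_\pm=p_x\pm ip_y$ and $f_\pm=f_x\pm if_y$, we obtain
\begin{equation}
\braket{v^{(m)}|S}=-\left(x_m\,p_{s_m}\phi+y_m\,f_{s_m}\rho\phi\right),
\end{equation}
and likewise for $u^{(m)}$. The case $m=1$ is Eq.~(\ref{Amp}).

Integration by parts gives $\int|p_\pm\phi|^2=\int|\nabla\phi|^2$ and
\begin{equation}
\mathrm{Re}\!\int\!\rho\,\bar f_\pm\bar\phi\,p_\pm\phi=\int\!\left[\rho\,\mathbf f\cdot\mathrm{Im}(\bar\phi\nabla\phi)\pm\frac{\rho^2}{4}\nabla\times\mathbf f\right].
\end{equation}
The functions $u^\dagger\sigma_xu$ and $u^\dagger\cN(u)$ are real, so $x'_{-m}=x'_m$ and $y'_{-m}=y'_m$. The denominators $m\omega$ are odd in $m$. The $u^{(m)}$ contributions to Eq.~(\ref{S:func}) therefore cancel in pairs, except in the curl term. We are left with
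\begin{multline}\label{S:MCL}
E_\lambda=\int d^2R\,\Big[M|\nabla\phi|^2+2C\rho\,\mathbf f\cdot\mathrm{Im}(\bar\phi\nabla\phi)\\
+L|\mathbf f|^2\rho^3+\frac{g_*}{2}\rho^2\Big],
\end{multline}
where $g_*=\eta g+\Gamma\,\nabla\times\mathbf f$ and
\begin{align}
M&=M_0+\sum_m\frac{x_m^2}{d_m},\qquad C=\sum_m\frac{x_my_m}{d_m},\label{S:coef}\\
L&=\sum_m\frac{y_m^2}{d_m},\quad
\Gamma=\sum_{m\neq0}s_m\left(\frac{x_my_m}{d_m}+\frac{x'_my'_m}{m\omega}\right).\nonumber
\end{align}
For $M\neq0$, completing the square gives Eq.~(\ref{Full}) with
\begin{equation}\label{S:ident}
\frac1{2m_*}=M,\quad \kap=-\frac CM\mathbf f,\quad \lambda=\Big(L-\frac{C^2}{M}\Big)|\mathbf f|^2 .
\end{equation}

The equation of motion is
\begin{multline}\label{S:pde}
i\partial_\tau\phi=-M\nabla^2\phi-4iC\rho\,\mathbf f\cdot\nabla\phi-iC(\nabla\cdot\mathbf f)\rho\phi\\
+3L|\mathbf f|^2\rho^2\phi+g_*\rho\phi .
\end{multline}
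The only nonlinear term containing a derivative of $\phi$ is transport by the real velocity $4C\rho\mathbf f$. The usual energy estimate therefore applies in every Sobolev space $H^s$ with $s>2$, and smooth data have a smooth solution on some interval $[0,\tau_0]$.

\paragraph{Resonant limit.\textendash{}}

Let $\nu=(J+|\delta|)/\omega$ be small. Nondegenerate perturbation theory gives $E_0=O(J^2/\omega)$ and, uniformly in $t$,
\begin{equation}
u_1=1+O(J^2/\omega^2),\qquad u_2=O(J/\omega).
\end{equation}
The time average of $u_2$ is $4J\BJ_0(K)/\Delta+O(J^3/\omega^3)$. Using $v^\dagger\sigma_xu=u_1^2-u_2^2$ and $v^\dagger\cN(u)=-u_1u_2(|u_1|^2-|u_2|^2)$, we find
\begin{equation}\label{S:x1y1}
\begin{split}
x_1&=2J\BJ_1(K)+O(JK\nu^2),\\
y_1&=-2J\BJ_0(K)+O(J\nu).
\end{split}
\end{equation}

Let $L_0$ be the value of $L$ at $\beta=0$, and separate the resonant terms:
\begin{equation}
M=\frac{x_1^2}{\dt}+M',\quad C=\frac{x_1y_1}{\dt}+C',\quad L_0=\frac{y_1^2}{\dt}+L'.
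\end{equation}
For the remaining odd integers $m$ we have $|d_m|\ge\omega$. Parseval's identity and the Cauchy-Schwarz inequality then give
\begin{equation}
\begin{gathered}
M'-M_0=O(K^2J^2/\omega),\\
C'=O(KJ^2/\omega),\qquad L'=O(J^2/\omega).
\end{gathered}
\end{equation}
As $\dt\to0$ with $x_1\neq0$, Eq.~(\ref{S:ident}) gives $\kap\to-(y_1/x_1)\mathbf f$, which is Eq.~(\ref{Field}). The double pole cancels in the combination that determines $\lambda$:
\begin{multline}\label{S:det}
\dt\,(L_0M-C^2)=y_1^2M'-2x_1y_1C'+x_1^2L'\\
+\dt\,(L'M'-C'^2).
\end{multline}
At fixed $K$ with $x_1y_1\neq0$, the ratio $\lambda/(\kappa^2/2m_*)=(L_0M-C^2)/C^2$ therefore vanishes linearly in $\dt$.

\paragraph{Cancellation of the three-body term.\textendash{}}

Now take $K>0$ small as well, and $\dt>0$. In this paragraph $\doteq$ means equality up to a factor $1+O(K^2+\nu)$. We have $u_2(t)\doteq4J/\omega$, and hence
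\begin{equation}
x_1\doteq JK,\qquad y_1\doteq-2J,\qquad M'\doteq8J^2/\omega .
\end{equation}
The first term on the right of Eq.~(\ref{S:det}) dominates the others, so
\begin{equation}\label{S:small}
\begin{gathered}
M\doteq\frac{J^2}{\dt}\Big(K^2+\frac{8\dt}{\omega}\Big),\qquad C\doteq-\frac{2J^2K}{\dt},\\
L_0M-C^2\doteq\frac{32J^4}{\omega\dt}.
\end{gathered}
\end{equation}
These relations prove Eq.~(\ref{Crossover}). In particular, $M>0$, $C\neq0$ and $L_0>C^2/M$.

The second tone contributes only at noninteger $m$, where $x_m=x'_m=0$. Thus $M$, $C$ and $\Gamma$ do not depend on $\beta$, and $L=L_0+\beta^2L_s$ exactly. The leading terms in $L_s$ come from $y_{\pm1/3}=\beta y_1$:
\begin{equation}
L_s\doteq y_1^2\left(\frac1{\dt-2\omega/3}+\frac1{\dt-4\omega/3}\right)\doteq-\frac{9J^2}{\omega}.
\end{equation}
Since $L_s<0$, the choice
\begin{equation}
\beta^2=-\frac{L_0-C^2/M}{L_s}>0
\end{equation}
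makes $\lambda$ vanish identically. Inserting Eq.~(\ref{S:small}) gives the approximate value in Eq.~(\ref{Beta}). The condition $\omega/3>2|\delta|+16J$ holds because $\nu$ is small.

Any target $\kap(\mathbf R)$ and $g_*(\mathbf R)$ is now obtained from
\begin{equation}
\mathbf f=-\frac MC\,\kap,\qquad g=\frac{g_*-\Gamma\,\nabla\times\mathbf f}{\eta}.
\end{equation}

\section{Error Bound and Absence of Parametric Runaway}

We compare the exact solution to a high-order approximation, a standard approach to envelope equations \cite{Kirrmann1992}. The usual Gronwall argument is insufficient here, because the nonlinearity is larger than the slow rate $\epsilon^2$ by a factor $1/\epsilon$. We therefore modify the norm, following the normal-form and modified-energy methods \cite{Shatah1985,Hunter2015}. Below, $(\cdot,\cdot)$ and $\|\cdot\|$ are the $\ell^2$ product and norm on the lattice, and all constants are independent of $\epsilon$.

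\paragraph{Approximate solution.\textendash{}}

We solve Eq.~(\ref{S:hier}) through $j=4$. At $j=2$, the function $\Phi_2$ is determined up to a term $\phi_2u$. This term enters the next two orders in the same way as a variation of $\phi$ enters orders one and two. The solvability condition at $j=4$ is therefore the linearization of Eq.~(\ref{S:pde}), acting on $\phi_2$, with a known smooth source.

That linear equation contains $M\nabla^2$, the real transport term, and terms without derivatives of $\phi_2$ or $\bar\phi_2$. It has a solution in every $H^s$ on the whole interval $[0,\tau_0]$, and we choose $\phi_2(0)=0$. The functions $\Phi_3$ and $\Phi_4$ then follow by applying $\cL^{-1}$. We define
\begin{equation}
\Phi_{\rm d}=\Phi_0+\epsilon\Phi_1+\epsilon^2\Phi_2,\quad
\Phi_{\rm a}=\Phi_{\rm d}+\epsilon^3\Phi_3+\epsilon^4\Phi_4 .
\end{equation}
The dressed state of the main text is $\Phi_{\rm d}$ at $t=0$. We allow any initial state with $\|\Psi(0)-\Phi_{\rm d}(0)\|\le\epsilon^2$.

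By Taylor's theorem, $e^{-iE_0t}\Phi_{\rm a}$ solves Eq.~(\ref{S:model}) up to a residual of order $\epsilon^5$ in $H^2(\mathbb R^2)$. The Sobolev inequality on each lattice cell gives
\begin{equation}
\sum_{\mathbf r}|G(\epsilon\mathbf r)|^2\le\mathrm{const}\times\epsilon^{-2}\|G\|^2_{H^2}
\end{equation}
for any function $G$. On the lattice the residual thus has norm $O(\epsilon^4)$, and $\|\Phi_{\rm a}-\Phi_{\rm d}\|=O(\epsilon^2)$.

Let $\chi=e^{iE_0t}\Psi-\Phi_{\rm a}$ and $H=h-E_0$. We have $\Phi_{\rm a}=\phi u+O(\epsilon)$ at every site, and $\sup_{\mathbf r}|\chi_{\mathbf r}|\le\|\chi\|$. As long as $\|\chi\|\le\epsilon$, it follows that
\begin{equation}\label{S:err}
i\partial_t\chi=H\chi+\epsilon D\chi+\epsilon\sum_\mu F_\mu B_\mu\bar\chi+\mathcal R,
\end{equation}
where $\|\mathcal R\|=O(\epsilon^2\|\chi\|+\epsilon^4)$ and
\begin{align}
D&=2W\rho\,\mathrm{diag}(|u_1|^2,|u_2|^2),\qquad F_\mu=f_\mu\phi^2,\nonumber\\
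B_\mu(t)&=-\omega\,(\mathbf e_{\omega t}+\beta\,\mathbf e_{\omega t/3})_\mu\,\mathrm{diag}(u_1^2,u_2^2).
\end{align}
The operators $H$ and $D$ are Hermitian, so only pair creation changes the norm at order $\epsilon$:
\begin{equation}\label{S:norm}
\partial_t\|\chi\|^2=2\epsilon\,\mathrm{Im}\,P+O(\epsilon^2\|\chi\|^2+\epsilon^4\|\chi\|),
\end{equation}
with $P=\sum_\mu(\chi,F_\mu B_\mu\bar\chi)$.

\paragraph{Pair resonances.\textendash{}}

We claim that there are $T$-periodic $2\times2$ matrices $Z_\mu(t,\mathbf q)$, bounded uniformly in $t$ and $\mathbf q$, such that
\begin{equation}\label{S:hom}
\partial_tZ_\mu+iH(t,\mathbf q)Z_\mu+iZ_\mu H(t,-\mathbf q)=B_\mu .
\end{equation}

Fix $\mathbf q$. Let $w_1(t)$ and $w_2(t)$ be orthonormal Floquet modes of $h(t,\mathbf q)$, of period $2\pi/\omega$, with quasienergies $E_1$ and $E_2$. The tunneling has norm at most $4J$, so each quasienergy lies within $4J$ of $0$ or $-\delta$ modulo $\omega$. We may thus take $|E_j|\le|\delta|+4J$. Since $\mathrm{tr}\,h=\Delta$, we also have $E_1+E_2\equiv-\delta$ modulo $\omega$.

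By Eq.~(\ref{S:sym}), the functions $w_j(t+T/2)$ are the Floquet modes at $-\mathbf q$, with the same quasienergies. The matrices
\begin{equation}
Z_{jkn}=w_j(t)\,w_k(t+T/2)^T\,e^{in\Omega t},\quad n\in\mathbb Z,
\end{equation}
form an orthonormal basis for the time-averaged trace product. They diagonalize the left side of Eq.~(\ref{S:hom}), with eigenvalues
\begin{equation}
i\,(E_j+E_k-2E_0+n\Omega).
\end{equation}

Now define the unitary involution $(\mathcal TZ)(t)=Z(t+T/2)^T$. It satisfies $\mathcal TZ_{jkn}=(-1)^nZ_{kjn}$ and $\mathcal TB_\mu=-B_\mu$. The subspace $\mathcal TZ=-Z$ is thus invariant and contains $B_\mu$. Within it, the basis elements with $j=k$ occur only for odd $n$. Their eigenvalues have modulus at least
\begin{equation}
\Omega-2|E_j-E_0|\ge\Omega-2|\delta|-16J>0 .
\end{equation}
For $j\neq k$, the eigenvalues lie in $i(-\dt+\Omega\mathbb Z)$, and have modulus at least $|\dt|$.

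Equation~(\ref{S:hom}) therefore has a unique solution in this subspace. It depends continuously on $\mathbf q$, and its time-averaged norm is bounded uniformly in $\mathbf q$. The equation itself gives the same kind of bound for $\partial_tZ_\mu$, and hence a bound on $Z_\mu$ at every $t$. This proves the claim. As a multiplier in momentum space, $Z_\mu$ is a bounded operator on $\ell^2$.

\paragraph{Modified norm.\textendash{}}

Let $Q=\sum_\mu(\chi,F_\mu Z_\mu\bar\chi)$. We differentiate it using Eq.~(\ref{S:err}) and three facts. First, $\partial_tF_\mu=O(\epsilon^2)$. Second, $[H,F_\mu]=O(\epsilon)$, because $H$ connects only neighboring sites. Third, the complex conjugate of the operator $H$ acts in momentum space as $H(t,-\mathbf q)$.

The terms of order one then combine into the left side of Eq.~(\ref{S:hom}), giving
\begin{equation}
\partial_tQ=P+O(\epsilon\|\chi\|^2+\epsilon^4\|\chi\|).
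\end{equation}
For small $\epsilon$, the quantity
\begin{equation}
I=\|\chi\|^2-2\epsilon\,\mathrm{Im}\,Q
\end{equation}
lies between $\|\chi\|^2/2$ and $2\|\chi\|^2$. The pair term in Eq.~(\ref{S:norm}) cancels from its derivative, so that
\begin{equation}\label{S:gron}
\partial_tI\le c_1\left(\epsilon^2I+\epsilon^4\sqrt I\right)
\end{equation}
for some constant $c_1$.

Initially $\sqrt I=O(\epsilon^2)$. Gronwall's inequality gives $\|\chi\|\le c_2\epsilon^2$ for $t\le\tau_0/\epsilon^2$, as long as $\|\chi\|\le\epsilon$. Once $c_2\epsilon<1$, continuity shows that this last condition is never violated. We conclude that
\begin{equation}
\|e^{iE_0t}\Psi-\Phi_{\rm d}\|=O(\epsilon^2),\qquad 0\le t\le\tau_0/\epsilon^2 .
\end{equation}
Since $\Phi_{\rm d}=\phi u+O(\epsilon)$ at every site, Eq.~(\ref{Bound}) follows.

A linear perturbation of the exact solution obeys Eq.~(\ref{S:err}) without the $\epsilon^4$ residual. Equation~(\ref{S:gron}) then bounds its amplification by $2e^{c_1\tau_0/2}$, whatever its wavelength. The whole argument also applies in a periodic box with an even number of sites, proportional to $1/\epsilon$, along each side.

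\section{Sound in the Uniform Gas}

Take $\kap$, $g_*$ and $\lambda$ constant, with $m_*>0$, and write $\phi=\sqrt\rho\,e^{i\vartheta}$. The energy density is
\begin{equation}
\frac{\rho\,(\nabla\vartheta-\kap\rho)^2+(\nabla\sqrt\rho)^2}{2m_*}+\frac{g_*}{2}\rho^2+\lambda\rho^3 .
\end{equation}
At uniform density it is minimized by $\nabla\vartheta=\kap\rho$. Linearizing $\partial_\tau\rho=\delta E_\lambda/\delta\vartheta$ and $\partial_\tau\vartheta=-\delta E_\lambda/\delta\rho$ about this state gives
\begin{align}
(\partial_\tau-\mathbf V\cdot\nabla)\,\delta\rho&=-\frac{\rho}{m_*}\nabla^2\delta\vartheta,\\
(\partial_\tau-\mathbf V\cdot\nabla)\,\delta\vartheta&=\left[\frac{\nabla^2}{4m_*}-m_*(c^2+V^2)\right]\frac{\delta\rho}{\rho}.\nonumber
\end{align}
The plane-wave solutions have the energies in Eq.~(\ref{Sound}).

Keeping only the cross term of $(\mathbf p-\mathbf A)^2$ amounts to setting $\lambda=-\kappa^2/2m_*$, so that $c^2=c_0^2-3V^2$. Long-wavelength excitations along $\mathbf V$ then have negative energy for $V>c_0/\sqrt3$, and complex energy for $V>c_0/\sqrt2$. Neither happens when $g_*\ge0$ and $\lambda\ge0$.

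\section{Tight-Binding Model with a Density-Dependent Covariant Derivative}

Finally, we consider the Bose-Hubbard Hamiltonian corresponding to Eq.~(\ref{GP}), with $U=U_0-U_1\cos(\omega t-\theta_g)$. This section is leading-order perturbation theory at fixed atom number. We take $\omega\to\infty$ at fixed $K$ and $U_1/\omega$, and then $\delta/J\to\infty$ with $U_0=O(J^2/\delta)$. It is not used in the proofs above.

We remove the modulated interaction by a number-dependent gauge transformation \cite{Rapp2012,Greschner2014}, and rotate the odd sublattice at frequency $\omega$. The odd sites then have energy $-\delta$. Consider tunneling onto an empty odd site $\mathbf r$ from $\mathbf r+\mathbf l$, leaving $n$ atoms behind. With $\mathbf l=\mathbf e_{\varphi}$, its phase is
\begin{equation}
\omega t-K\cos(\omega t-\varphi)+\frac{U_1n}{\omega}\sin(\omega t-\theta_g).
\end{equation}
The period average of the corresponding phase factor is
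\begin{equation}
t_{\mathbf l}(n)=-i\BJ_1(|z|)\frac{z}{|z|},\quad z=Ke^{i\varphi}-i\frac{U_1n}{\omega}e^{i\theta_g}.
\end{equation}
Eliminating the empty odd sites at second order gives
\begin{equation}
\begin{gathered}
\hat H_{\rm eff}=\frac{J^2}{\delta}\sum_{\mathbf r\,\rm odd}\hat{\mathcal D}_{\mathbf r}^\dagger\hat{\mathcal D}_{\mathbf r}+\frac{U_0}{2}\sum_{\mathbf r\,\rm even}\hat n_{\mathbf r}(\hat n_{\mathbf r}-1),\\
\hat{\mathcal D}_{\mathbf r}=\sum_{\mathbf l}t_{\mathbf l}(\hat n_{\mathbf r+\mathbf l})\,\hat a_{\mathbf r+\mathbf l}.
\end{gathered}
\end{equation}
For $\delta>0$, the kinetic energy is a sum of squares at every occupation.

To compare with the mean-field result, we use the derivatives of $\BJ_1(|z|)z/|z|$ at $z=Ke^{i\varphi}$. They are $\BJ_0(K)/2$ with respect to $z$, and $-\BJ_2(K)e^{2i\varphi}/2$ with respect to $\bar z$. The latter sums to zero over the four neighbors. To first order in gradients and in $U_1n/\omega$,
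\begin{equation}
\hat{\mathcal D}\simeq2\BJ_1(K)\left[-i(\partial_x+i\partial_y)-\frac{\BJ_0(K)}{\BJ_1(K)}\frac{U_1\hat n}{\omega}e^{i\theta_g}\right]\hat a .
\end{equation}
This is the covariant derivative of Eq.~(\ref{Amp}), with the vector potential of Eq.~(\ref{Field}).

\end{document}
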